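\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\brnr}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\SL}{\mathrm{SL}}

\title{Descent for rational points: reduction to homogeneous spaces over large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
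We prove that, over every sufficiently large number field, Wittenberg's descent conjecture for a given torsor follows from Colliot-Th\'el\`ene's conjecture for the quotients of $\SL_n$ by finite groups. The argument does not need rational connectedness. For solvable groups it therefore gives unconditional descent theorems for ramified covers that need not be rationally connected.\\

{\bf MSC classes (2020):} 14G12, 14M17, 11R32.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth, geometrically integral variety over a number field $k$. Its rational points lie in the closed subset $X(k_\Omega)^{\br}$ of $X(k_\Omega)=\prod_vX(k_v)$ cut out by the unramified Brauer group. Colliot-Th\'el\`ene conjectured that they are dense in this subset when $X$ is rationally connected. The method of descent transfers this question to auxiliary varieties. A torsor $f:Y\to X$ under a linear algebraic group $G$ has twists $f^\sigma:Y^\sigma\to X$, indexed by $H^1(k,G)$, and we say that $f$ \emph{satisfies descent} if
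\begin{equation}\label{descent}
X(k_\Omega)^{\br}=\overline{\bigcup\nolimits_\sigma f^\sigma\bigl(Y^\sigma(k_\Omega)^{\br}\bigr)}.
\end{equation}
Density of rational points in the Brauer set then passes from the $Y^\sigma$ to $X$. Wittenberg's \emph{descent conjecture} \cite{Wit}, which we take in the form \eqref{descent}, predicts that this happens whenever $Y$ is rationally connected.\\

The conjecture was proved by Harpaz and Wittenberg for tori \cite{HW20} and for finite supersolvable groups \cite{HW24}, and recently by Demeio for finite solvable groups \cite{Dem26}. Linh \cite{Linh} proved it for connected groups, reduced the general case to that of finite groups, and proved its analogue for zero-cycles. After Linh's reduction the group is finite, but the variety $Y$ is still arbitrary. The case $Y=\SL_n$ is Colliot-Th\'el\`ene's conjecture for $\SL_n/G$, which already contains the inverse Galois problem (cf.\ \cite{Har07}).

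For a general $Y$ there are two further difficulties. The twist $Y^\sigma$ may lack local points at the places where $\sigma$ ramifies, and it may carry a Brauer--Manin obstruction of its own. Weak approximation on $\SL_n/G$ says nothing about either. We show that both are controlled by weak approximation on other homogeneous spaces.

\begin{Mthm}[Consequence of Theorem \ref{precise} and Corollary \ref{scholz hom}]
Let $f:Y\to X$ be a torsor under a linear algebraic group over a number field $k_0$, with $Y$ rationally connected. There is a finite extension $k_1/k_0$ with the following property. Let $k\supset k_1$ be a number field, and assume Colliot-Th\'el\`ene's conjecture for $\SL_n/F$ for every finite $k$-group $F$. Then $f$ satisfies descent over $k$.
\end{Mthm}

This falls short of the descent conjecture in two ways. It is conditional, on a statement which is itself a special case of that conjecture, and we do not know how to take $k_1=k_0$.\\

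On the other hand, for finite $G$ the proof uses little about $Y$. It needs a compactification on which each element of $G$ has a fixed point, and whose geometric Picard and Brauer groups are respectively free of finite rank and finite. For solvable $G$ we deduce \eqref{descent} unconditionally for all such $Y$, again over large enough fields (Corollary \ref{solvable}). This applies for instance to Calabi--Yau covers, which are outside the scope of the descent conjecture. With no cohomological assumption at all, we also determine which points of $X(k_\Omega)$ can be approximated by points that lift to a twist. This is the ramified descent problem of \cite{Dem21}, which originates in a question of Harari. We solve it for solvable covers in which every element has a rational fixed point, over fields with enough roots of unity.\\

Section \ref{prelim} collects notation and the results we quote. In section \ref{section scholz} we construct Galois extensions with prescribed behaviour at finitely many places and cyclic decomposition groups at \emph{all} the others. Section \ref{section brauer} produces finitely many classes that generate the Brauer groups of the twists simultaneously. These two tools are combined in section \ref{section proof}, and section \ref{section unconditional} contains the unconditional results.

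\section{Notations and preliminaries}\label{prelim}
All fields have characteristic $0$, and $\Gamma_K$ is the absolute Galois group of $K$. The letter $k$ denotes a number field, $\Omega$ its set of places and $\Gamma_v=\Gamma_{k_v}$. Varieties are smooth, quasi-projective and geometrically integral. We write $\br$ for $H^2_{\text{\'et}}(-,\gm)$, and $\brnr V$ for the Brauer group of a smooth compactification of $V$. Homomorphisms of profinite groups are continuous.

\subsection{The Brauer--Manin obstruction}
For $B\subset\brnr V$, let $V(k_\Omega)^B$ be the set of $(x_v)$ such that $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in B$. When $B=\brnr V$ we write $V(k_\Omega)^{\br}$, and we say that $V$ \emph{satisfies BM} if $V(k)$ is dense in this set.

We use the following standard facts (cf.\ \cite{CTS}). The set $V(k_\Omega)^{\br}$ is functorial in $V$. A class in $\br V$ is locally constant on each $V(k_v)$, and an unramified class vanishes on $V(k_v)$ for almost all $v$. Among rationally connected varieties, BM is a stable birational invariant. We also need Harari's formal lemma \cite[Cor.~2.6.1]{Har94}.

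\begin{lem}\label{formal}
Let $B\subset\br V$ be a finite subgroup, let $(x_v)\in V(k_\Omega)^{B\cap\brnr V}$ and let $S\subset\Omega$ be finite. There are a finite set $S'\supset S$ and points $x'_v\in V(k_v)$ for $v\in S'$, with $x'_v=x_v$ for $v\in S$, such that $\sum_{v\in S'}\inv_v\alpha(x'_v)=0$ for all $\alpha\in B$.
\end{lem}

\subsection{Twists}
Let $F$ be a finite abstract group acting on the left on a $K$-variety $Z$. For a homomorphism $s:\Gamma_K\to F$, the twist $Z^s$ is the form of $Z$ on which $\gamma\in\Gamma_K$ acts by $z\mapsto s(\gamma)\gamma(z)$. It is the fibre at $s$ of the morphism of stacks $[Z/F]\to BF$, so that a class $\alpha\in\br[Z/F]$ restricts to a class $\alpha^s\in\br Z^s$. If $Z\to U$ is an $F$-torsor and $x\in U(K)$, a geometric point $z$ over $x$ determines a unique $s_x:\Gamma_K\to F$ such that $z\in Z^{s_x}(K)$. Changing $z$ replaces $s_x$ by a conjugate, and every conjugate arises in this way.

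Put $m=|F|$ and assume $\mu_{m^2}\subset K$. We set $M(F)=H^2(F,\mu_m)$, a finite group that surjects onto $H^2(F,\bar K^*)$. An element $\beta\in M(F)$ pulls back to a class $\beta(s)\in\br K$ for each $s$. For an $F$-torsor over $U$, it pulls back to a class $\beta_U\in\br U$, and $\beta_U(x)=\beta(s_x)$.

\begin{lem}\label{cyclic}
Assume $\mu_{m^2}\subset K$ and let $s:\Gamma_K\to F$ have cyclic image $C$. Then $\beta(s)=0$ for all $\beta\in M(F)$. Moreover, $\chi_1s\cup\chi_2s=0$ in $H^2(K,\z/\ell)$ for every prime $\ell\mid m$ and all characters $\chi_1,\chi_2:C\to\z/\ell$.
\end{lem}

\begin{proof}
The image of $\beta$ in $H^2(C,K^*)\cong K^*/K^{*|C|}$ is represented by an element of $\mu_m$, hence is zero. The characters $\chi_1s$ and $\chi_2s$ are multiples of a single Kummer class $(a)$. We have $(a)\cup(a)=(a)\cup(-1)=0$, because $-1$ is an $\ell$-th power in $K$.
\end{proof}

\subsection{Homogeneous spaces and descent}
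We shall use the following theorems.

\begin{thm}[Borovoi \cite{Bor}]\label{borovoi}
A homogeneous space of a connected linear $k$-group with connected geometric stabilizer satisfies BM.
\end{thm}

\begin{thm}[Lucchini Arteche \cite{LA}]\label{lucchini}
Let $H$ be a $k$-subgroup of $\SL_r$. There is a finite $k$-group $F'$, extension of $H/H^\circ$ by an abelian group, such that $\SL_r/H$ satisfies BM if $\SL_n/F'$ does for some embedding $F'\subset\SL_n$.
\end{thm}

\begin{thm}\label{known}
A $G$-torsor $Y\to X$ over $k$ with $Y$ rationally connected satisfies descent in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is connected (Linh \cite{Linh});
\item[(ii)] $G$ is a constant finite supersolvable group (Harpaz--Wittenberg \cite{HW24});
\item[(iii)] $G$ is a constant finite solvable group (Demeio \cite{Dem26}).
\end{itemize}
\end{thm}

Cases (ii) and (iii) are used only in section \ref{section unconditional}.

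\section{Cyclic decomposition groups}\label{section scholz}
In this section $F$ is a finite group of order $m$, and $k$ contains $\mu_{m^2}$. Galois extensions with cyclic decomposition groups go back to the work of Scholz and Reichardt on $p$-groups, whence the following name.

\begin{defi}
The group $F$ has the \emph{Scholz property} over $k$ if the following holds. Let $S\subset\Omega$ be finite and let $s_v:\Gamma_v\to F$, for $v\in S$, be homomorphisms such that
\begin{equation}\label{reciprocity}
\sum_{v\in S}\inv_v\beta(s_v)=0\quad\text{for all }\beta\in M(F).
\end{equation}
Then there is $s:\Gamma_k\to F$ such that $s|_{\Gamma_v}$ is conjugate to $s_v$ for $v\in S$ and $s(\Gamma_v)$ is cyclic for every $v\notin S$.
\end{defi}

Condition \eqref{reciprocity} is necessary for the existence of $s$, by Lemma \ref{cyclic} and the reciprocity law.

The conclusion involves infinitely many places. We encode it as the existence of a rational point on a product of Weil restrictions of Severi--Brauer varieties. The restrictions are taken from the fixed fields of the cyclic subgroups of an auxiliary Galois group. As is well known, every unramified place has a factor of degree one in one of these fields. At the places of $S$, by contrast, we can make all their completions large.\\

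Fix a finite Galois extension $k'/k$. Let $I$ be the finite set of tuples $i=(A,\ell,\chi,K)$, where $A\subset F$ is a subgroup, $\ell$ is a prime, $\chi=(\chi_1,\chi_2):A\to(\z/\ell)^2$ is a surjective homomorphism, and $k\subset K\subset k'$ is a field with $k'/K$ cyclic.

Embed $(\z/\ell)^2$ in $\mathrm{PGL}_\ell(k)$ by means of $\mathrm{diag}(1,\zeta_\ell,\dots,\zeta_\ell^{\ell-1})$ and a cyclic permutation matrix. Then $A$ acts through $\chi$ on $\p^{\ell-1}$, hence on $Z_i=R_{K/k}\p^{\ell-1}_K$. The twist of $\p^{\ell-1}$ by a homomorphism $s$ with values in $A$ is a Severi--Brauer variety, which is split if and only if $\chi_1s\cup\chi_2s=0$.

Let $\Pi_i\cong Z_i^{[F:A]}$ be the variety of maps $\varphi:F\to Z_i$ such that $\varphi(ax)=a\varphi(x)$ for $a\in A$. The group $F$ acts on it by right translation. Choose an embedding $F\subset\SL_n(k)$ and put
\[\Pi=\prod_{i\in I}\Pi_i,\qquad V=\SL_n/F,\qquad W=W(F,k')=(\Pi\times\SL_n)/F.\]
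The projection $W\to V$ is smooth and projective, and its fibre at $x$ is $\Pi^{s_x}$. For any field $E\supset k$, every homomorphism $\Gamma_E\to F$ is of the form $s_x$ with $x\in V(E)$, since $H^1(E,\SL_n)=1$.

\begin{lem}\label{points}
Let $E\supset k$ be a field and $s:\Gamma_E\to F$. Then $\Pi^s$ is a product of Weil restrictions of Severi--Brauer varieties. Moreover:
\begin{itemize}
\item[(i)] if $s$ has cyclic image, or is trivial on $\Gamma_{Ek'}$, then $\Pi^s(E)\neq\emptyset$;
\item[(ii)] if $E=k_v$ for a finite place $v\nmid m$ unramified in $k'$, and $\Pi^s(E)\neq\emptyset$, then $s$ has cyclic image.
\end{itemize}
\end{lem}

\begin{proof}
The variety $\Pi_i^s$ is a product indexed by the double cosets $A\,x\,s(\Gamma_E)$. Let $E_x$ be the fixed field of $s^{-1}(x^{-1}Ax)$. The factor of index $x$ is the Weil restriction from $E_x$ of the twist of $Z_i$ by $xsx^{-1}$. This twist is in turn a product, over the field factors $E'$ of $K\otimes_kE_x$, of Weil restrictions of the Severi--Brauer varieties attached to
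\begin{equation}\label{symbol}
\chi_1(xsx^{-1})\cup\chi_2(xsx^{-1})\in H^2(E',\z/\ell).
\end{equation}
So $\Pi^s(E)\neq\emptyset$ if and only if all the classes \eqref{symbol} vanish.

Each $E'$ contains a copy of $K$, so $E'k'/E'$ is cyclic. Under either assumption of (i), the group $s(\Gamma_{E'})$ is therefore cyclic, and \eqref{symbol} vanishes by Lemma \ref{cyclic}.

In (ii), the group $A=s(\Gamma_v)$ is abelian, because $s$ is tame and $\mu_m\subset k_v$. Suppose that it is not cyclic, and choose a surjection $\chi:A\to(\z/\ell)^2$. Let $K$ be the fixed field of a Frobenius element at $v$. For this index and $x=1$, one of the fields $E'$ is $k_v$. The characters $\chi_1s,\chi_2s$ form a basis of the two-dimensional space $H^1(k_v,\z/\ell)$, on which the cup product is alternating and non-degenerate. Hence \eqref{symbol} is not zero, a contradiction.
\end{proof}

The next lemma gives a bound on $\brnr W$ that does not depend on $k'$.

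\begin{lem}\label{brauer W}
Every element of $\brnr W$ is the pull-back of $c+\beta_V$ for some $c\in\br k$ and $\beta\in M(F)$.
\end{lem}

\begin{proof}
The geometric generic fibre of $W\to V$ is a product of projective spaces. Its Picard group is a permutation module and its Brauer group is zero. So an element of $\brnr W$ comes from some $\alpha\in\br k(V)$. All fibres are smooth and geometrically integral, hence the residues of $\alpha$ on $V$ vanish and $\alpha\in\br V$.

Over $\bar k$, the group $\SL_n$ has constant units and trivial Picard and Brauer groups. Thus $\br V_{\bar k}=H^2(F,\bar k^*)$ and $\pic V_{\bar k}=\hat F:=\mathrm{Hom}(F,\bar k^*)$. We may therefore write $\alpha=c+\beta_V+\alpha_\delta$ with $\delta\in H^1(k,\hat F)$, where $\alpha_\delta(x)=\delta\cup s_x^{\mathrm{ab}}$ (cf.\ \cite[Thm.~4.1.1]{Sko}).

For almost all $v$, the classes $c$ and $\alpha$ vanish on $W(k_v)$. By Lemmas \ref{points}(i) and \ref{cyclic}, we then have $\delta\cup s^{\mathrm{ab}}=0$ for every $s:\Gamma_v\to F$ with cyclic image. If $v$ is finite and prime to $m$, then $\Gamma_v^{\mathrm{ab}}/m\cong(\z/m)^2$, so these $s^{\mathrm{ab}}$ generate $H^1(k_v,F^{\mathrm{ab}})$. By local duality, $\delta$ is zero at almost all places. The module $\hat F$ is constant, so $\delta=0$ by Chebotarev's theorem.
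\end{proof}

\begin{pro}\label{scholz}
If $W(F,k')$ satisfies BM for every $k'$, then $F$ has the Scholz property over $k$.
\end{pro}

\begin{proof}
Let $(s_v)_{v\in S}$ satisfy \eqref{reciprocity}. By Krasner's lemma, there is a finite Galois extension $k'/k$ such that each $s_v$ is trivial on $\Gamma_{k_vk'}$. Put $s_v=1$ for $v\notin S$. Enlarge $S$ so that it contains the archimedean places, the divisors of $m$ and the places ramified in $k'$.

By Lemma \ref{points}(i), for each $v\in\Omega$ there is $w_v\in W(k_v)$ whose image in $V(k_v)$ corresponds to $s_v$. By Lemma \ref{brauer W} and \eqref{reciprocity}, the family $(w_v)$ lies in $W(k_\Omega)^{\br}$. Choose $w\in W(k)$ close to $w_v$ for $v\in S$, let $x\in V(k)$ be its image, and put $s=s_x$. The class of a fibre of $\SL_n\to V$ is locally constant on $V(k_v)$, so $s|_{\Gamma_v}$ is conjugate to $s_v$ for $v\in S$. Since $w\in\Pi^s(k)$, Lemma \ref{points}(ii) shows that $s(\Gamma_v)$ is cyclic for $v\notin S$.
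\end{proof}

\begin{cor}\label{scholz hom}
Assume that $\SL_n/F'$ satisfies BM for every finite $k$-group $F'$ that is an extension of $F$ by an abelian group. Then $F$ has the Scholz property over $k$.
\end{cor}

\begin{proof}
Replacing each factor $R_{K/k}\p^{\ell-1}$ of $\Pi$ by $R_{K/k}\mathbb A^\ell$ gives a $k$-vector space $\mathcal E$, with $\mathcal E_{\bar k}=\bigoplus_j\mathcal E_j$ and $\Pi_{\bar k}=\prod_j\p(\mathcal E_j)$. Let $H$ be the $k$-group of pairs $(g,u)\in F\times\mathrm{GL}(\mathcal E)$ such that $u$ permutes the $\mathcal E_j$ and induces the action of $g$ on $\Pi$. It is an extension of $F$ by a torus. We have $W=(\mathcal E^0\times\SL_n)/H$, where $\mathcal E^0\subset\mathcal E$ is the locus of vectors all of whose components are nonzero.

Embed $H$ in some $\SL_r$ and consider $(\mathcal E^0\times\SL_n\times\SL_r)/H$. It is an $\SL_r$-torsor over $W$. It is also an $\SL_n$-torsor over an open subset of a vector bundle on $\SL_r/H$. These torsors are Zariski-locally trivial, so $W$ is stably birational to $\SL_r/H$. Now apply Theorem \ref{lucchini} and Proposition \ref{scholz}.
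\end{proof}

\section{The Brauer group of the twists}\label{section brauer}
Let $G$ be a finite abstract group and $f:Y\to X$ a $G$-torsor of varieties over a number field $k_0$. Let $Y_c$ be a smooth projective $G$-equivariant compactification of $Y$, and put $\bar Y_c=Y_c\times_{k_0}\bar k_0$. In this section we assume:
\begin{itemize}
\item[(C)] $\pic\bar Y_c$ is free of finite rank and $\br\bar Y_c$ is finite.
\end{itemize}

We want a statement in the spirit of Harari's specialization theorem for Brauer groups \cite[\S3.5]{Har94}. There is an obstruction in $H^3(G,\bar k_0^*)$ to lifting a Brauer class of a twist to $[Y_c/G]$. We kill it by enlarging $G$, in such a way that the torsor $f$ still lifts generically.

\begin{pro}\label{classes}
There exist
\begin{itemize}
\item a finite group $F$ and a surjection $F\to G$ with nilpotent kernel, such that every prime dividing $|F|$ divides $|G|$;
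\item a finite extension $k_1/k_0$, a dense open $U\subset X_{k_1}$, and an $F$-torsor $\tilde U\to U$ with an equivariant $X$-morphism $\tilde U\to Y$;
\item a finite subset $\mathcal B\subset\br[Y_{c,k_1}/F]$;
\end{itemize}
such that, for every number field $k\supset k_1$ and every surjective $s:\Gamma_k\to F$, the group $\br Y_c^s$ is generated by $\br k$ and the classes $\alpha^s$ for $\alpha\in\mathcal B$.
\end{pro}

\begin{proof}
Write $\bar k=\bar k_0$, $P=\pic\bar Y_c$ and $R=\br\bar Y_c$. Let $\mathcal C=\tau_{[1,2]}R\Gamma(\bar Y_c,\gm)$, viewed as a complex of discrete $G\times\Gamma_{k_0}$-modules. For a profinite group $\Delta$ mapping to $G\times\Gamma_{k_0}$, there are exact sequences, functorial in $\Delta$,
\begin{gather}
H^2(\Delta,\bar k^*)\to\h^2\bigl(\Delta,R\Gamma(\bar Y_c,\gm)\bigr)\to\h^2(\Delta,\mathcal C)\xrightarrow{\partial}H^3(\Delta,\bar k^*),\label{seq1}\\
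0\to H^1(\Delta,P)\to\h^2(\Delta,\mathcal C)\to R^\Delta\xrightarrow{d}H^2(\Delta,P).\label{seq2}
\end{gather}
When $\Delta$ is $F$, $F\times\Gamma_k$ or the graph $\Gamma_s$ of $s$, the second term of \eqref{seq1} is respectively $\br[\bar Y_c/F]$, $\br[Y_{c,k}/F]$ or $\br Y_c^s$.

A profinite group acting trivially on the lattice $P$ has trivial $H^1$ with values in $P$. Hence:
\begin{itemize}
\item[$(*)$] inflation along a surjection of profinite groups is bijective on $H^1(-,P)$ and injective on $H^2(-,P)$.
\end{itemize}

We first construct $F$. Put $K=\bar k(X)$ and $L=\bar k(Y)$, and let $\mu\subset\bar k^*$ be the group of roots of unity. The image of $\partial$ in $H^3(G,\bar k^*)=H^3(G,\mu)$ dies in $H^3([\bar Y_c/G],\gm)$. It therefore dies at the generic point, that is, in $H^3(K,\gm)=H^3(K,\mu)$.

For a prime $\ell$ dividing $|G|$, let $L_\ell$ be the maximal pro-$\ell$ extension of $L$. It is Galois over $K$. The group $L_\ell^*$ is $\ell$-divisible, so $H^1(L_\ell,\mu_{\ell^\infty})=0$, and $H^2(L_\ell,\mu_{\ell^\infty})=0$ by the Merkurjev--Suslin theorem \cite{MS}. Hence the inflation map
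\[H^3(\gal(L_\ell/K),\mu_{\ell^\infty})\to H^3(K,\mu_{\ell^\infty})\]
is injective. The $\ell$-primary part of the image of $\partial$ thus dies in the Galois group of a finite Galois subextension of $L_\ell/K$ containing $L$. Let $F$ be the Galois group over $K$ of the compositum of these extensions. It has the stated properties, and the compositum defines a torsor $\tilde U\to U$ over $\bar k$.

By \eqref{seq2} and $(*)$, the map $\h^2(G,\mathcal C)\to\h^2(F,\mathcal C)$ is an isomorphism of finite groups. So $\partial=0$ for $\Delta=F$, and some finite subset of $\br[\bar Y_c/F]$ maps onto $\h^2(F,\mathcal C)$.\\

Cohomology commutes with the limit over the finite extensions of $k_0$. We may thus choose $k_1$ so that:
\begin{itemize}
\item[(a)] $\tilde U\to U$, the action of $F$ and the map $\tilde U\to Y$ are defined over $k_1$;
\item[(b)] $\Gamma_{k_1}$ acts trivially on $P$ and $R$;
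\item[(c)] the finite subset above lifts to a subset $\mathcal B\subset\br[Y_{c,k_1}/F]$;
\item[(d)] for each $b\in R^F$, the class $d(b)\in H^2(F\times\Gamma_{k_1},P)$ is inflated from $H^2(F,P)$.
\end{itemize}
For (d), note that the difference between $d(b)$ and the inflation of its restriction to $F$ dies on $F$, hence over a finite extension. All four conditions persist over any $k\supset k_1$.

Let $s:\Gamma_k\to F$ be surjective. By (b), $(*)$ and \eqref{seq2}, the restriction $\h^2(F\times\Gamma_k,\mathcal C)\to\h^2(F,\mathcal C)$ is injective. So by (c), $\mathcal B$ maps onto $\h^2(F\times\Gamma_k,\mathcal C)$.

Now restrict \eqref{seq2} from $F\times\Gamma_k$ to $\Gamma_s$. Both groups surject onto $F$, so the terms $H^1(\Delta,P)$ and $R^\Delta$ are unchanged. By (d) and $(*)$, the kernel of $d$ is unchanged too. Hence $\h^2(F\times\Gamma_k,\mathcal C)\to\h^2(\Gamma_s,\mathcal C)$ is an isomorphism, and $\mathcal B$ maps onto $\h^2(\Gamma_s,\mathcal C)$. Sequence \eqref{seq1} for $\Gamma_s$ finishes the proof.
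\end{proof}

\section{Proof of the Main Theorem}\label{section proof}
We begin with the precise statement for finite groups. Let $G$, $f:Y\to X$ and $Y_c$ be as in section \ref{section brauer}, but without assuming (C).

\begin{thm}\label{precise}
Assume that every element of $G$ has a fixed point on $\bar Y_c$.
\begin{itemize}
\item[(i)] Let $k\supset k_0$ be a number field containing $\mu_{|G|^2}$, over which every element of $G$ has a rational fixed point on $Y_c$. Put $B_G=\{\beta_X:\beta\in M(G)\}\cap\brnr X_k$. If $G$ has the Scholz property over $k$, then
\[\overline{\bigcup\nolimits_\sigma f^\sigma\bigl(Y^\sigma(k_\Omega)\bigr)}=X(k_\Omega)^{B_G}.\]
\item[(ii)] Assume (C), and let $F$ be the group of Proposition \ref{classes}. There is a finite extension $k_1/k_0$, containing $\mu_{|F|^2}$, such that $f$ satisfies descent over every number field $k\supset k_1$ over which $F$ has the Scholz property.
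\end{itemize}
\end{thm}

\begin{proof}
We prove (ii) in steps 0 to 3 and (i) in step 4. In \eqref{descent}, the inclusion $\supset$ follows from functoriality, so only the other one is at stake.

\paragraph*{Step 0: Choice of $k_1$.}
Take the data of Proposition \ref{classes} and adjoin $\mu_{|F|^2}$ to $k_1$. For each cyclic subgroup $C\subset F$, choose a point $y_C\in\bar Y_c$ fixed by $C$, and enlarge $k_1$ so that it is rational. It defines a morphism $BC\to[Y_c/F]$ over $k_1$. Since $\br BC_{\bar k}=H^2(C,\bar k^*)=0$, after a further enlargement every $\alpha\in\mathcal B$ pulls back to zero on every $BC$. Consequently:
\begin{itemize}
\item[$(**)$] if $E\supset k_1$ and $s:\Gamma_E\to F$ has cyclic image $C$, then $y_C\in Y_c^s(E)$ and $\alpha^s(y_C)=0$ for all $\alpha\in\mathcal B$.
\end{itemize}
We now work over a number field $k\supset k_1$ over which $F$ has the Scholz property. Fix $(x_v)\in X(k_\Omega)^{\br}$ and a finite set $S\subset\Omega$ of places at which we wish to approximate it.

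\paragraph*{Step 1: Choice of the local data.}
The map $\tilde U\to Y$ induces a morphism $U=[\tilde U/F]\to[Y_c/F]$. Let $B\subset\br U$ be generated by the pull-backs $\alpha_U$ of the classes $\alpha\in\mathcal B$ and by the $\beta_U$ for $\beta\in M(F)$. It is finite, since $\br U$ is torsion.

Moving each $x_v$ slightly, we may assume that $(x_v)\in U(k_\Omega)^{B\cap\brnr U}$. By Lemma \ref{formal}, after changing some $x_v$ with $v\notin S$, there is a finite set $S'\supset S$ such that
\begin{equation}\label{sum}
\sum_{v\in S'}\inv_vb(x_v)=0\quad\text{for all }b\in B.
\end{equation}
For $v\in S'$, put $s_v=s_{x_v}:\Gamma_v\to F$.

Next, choose distinct finite places outside $S'$, one for each cyclic subgroup $C$ of $F$. At the place attached to $C$, let $s_v$ be an unramified homomorphism with image $C$. By \eqref{sum} and Lemma \ref{cyclic}, the whole family of the $s_v$ satisfies \eqref{reciprocity}.

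\paragraph*{Step 2: Choice of the twist.}
The Scholz property gives $s:\Gamma_k\to F$ that realizes all the $s_v$, and $s(\Gamma_v)$ is cyclic for every $v\notin S'$. The image of $s$ meets every conjugacy class of $F$, so $s$ is surjective. Let $\sigma$ be its composite with $F\to G$. Then $Y_c^s$ is a compactification of $Y^\sigma$.

\paragraph*{Step 3: A point in the Brauer set of the twist.}
For $v\in S'$, the point $x_v$ lifts to $\tilde U^s(k_v)$. Let $y_v\in Y^\sigma(k_v)$ be the image of such a lift. Then $f^\sigma(y_v)=x_v$, and $\alpha^s(y_v)=\alpha_U(x_v)$ for all $\alpha\in\mathcal B$.

For $v\notin S'$, take $y_v=y_C$ with $C=s(\Gamma_v)$. By \eqref{sum} and $(**)$,
\[\sum_{v\in\Omega}\inv_v\alpha^s(y_v)=0\quad\text{for all }\alpha\in\mathcal B.\]
Proposition \ref{classes} shows that $(y_v)\in Y_c^s(k_\Omega)^{\br}$. Each $\alpha^s$ is locally constant and $Y^\sigma(k_v)$ is dense in $Y^s_c(k_v)$. So the points $y_v$ with $v\notin S'$ may be moved into $Y^\sigma(k_v)$ without changing any $\alpha^s(y_v)$. We obtain a point of $Y^\sigma(k_\Omega)^{\br}$ lying over $x_v$ for all $v\in S$. This proves (ii).

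\paragraph*{Step 4: Proof of (i).}
For $(y_v)\in Y^\sigma(k_\Omega)$ and $\beta\in M(G)$, the class $\beta_X(f^\sigma(y_v))$ is the localization of $\beta(\sigma)\in\br k$. The reciprocity law then gives the inclusion $\subset$, the right-hand side being closed. For the converse, repeat steps 1 to 3 with $F=G$, $\tilde U=Y$ and $\mathcal B=\emptyset$. The appeal to Proposition \ref{classes} is omitted, since only a point of $Y^\sigma(k_\Omega)$ is required.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Now $G$ is linear and $Y$ is rationally connected. After extending $k_0$, the group $Q=G/G^\circ$ is constant. The quotient $Z=Y/G^\circ$ is a rationally connected $Q$-torsor over $X$. A smooth projective equivariant compactification of $Z$ satisfies (C), and every element of $Q$ has a fixed point on it by the holomorphic Lefschetz formula. Let $k_1$ be the field that Theorem \ref{precise}(ii) attaches to $Z\to X$, and let $k$ be as in the statement. By Corollary \ref{scholz hom}, the torsor $Z\to X$ satisfies descent over $k$.

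The passage from $Z$ to $Y$ is Linh's reduction to finite groups \cite{Linh}. We include an argument. Let $\tau:\Gamma_k\to Q$ be such that $Z^\tau(k_\Omega)^{\br}\neq\emptyset$, and embed $G$ in $\SL_n$. Since $\SL_n$-torsors are Zariski-locally trivial, there is a $G$-equivariant morphism $Y\to\SL_n$ defined over a dense open subset of $X$. It induces a morphism from a dense open subset of $Z^\tau$ to $(\SL_n/G^\circ)^\tau$, which is a homogeneous space of $\SL_n$ with connected geometric stabilizer.

The Brauer set of that open subset is non-empty, because $\brnr Z^\tau$ is finite modulo constants. By functoriality and Theorem \ref{borovoi}, the variety $(\SL_n/G^\circ)^\tau$ has a $k$-point. The fibre of $\SL_n\to\SL_n/G$ over its image is a $G$-torsor whose class $\sigma$ lifts $\tau$.

Then $Y^\sigma\to Z^\tau$ is a torsor under a connected group, and its twists are twists of $Y$. By Theorem \ref{known}(i), the images of their Brauer sets are dense in $Z^\tau(k_\Omega)^{\br}$. Letting $\tau$ vary gives \eqref{descent}.
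\end{proof}

\begin{rem}
The extension $k_1/k_0$ is used in an essential way in $(**)$. Over $k_0$ itself, a Frobenius element may permute the components of the fixed locus of an inertia element without preserving any of them. Knowing that $s(\Gamma_v)$ is cyclic then no longer provides a local point on the twist.
\end{rem}

\section{Unconditional results}\label{section unconditional}
For solvable groups, the hypothesis of Proposition \ref{scholz} can be verified. We obtain a solution of the Grunwald problem that also controls the decomposition groups at all the remaining places.

\begin{pro}\label{scholz solvable}
A finite solvable group $F$ has the Scholz property over every number field containing $\mu_{|F|^2}$.
\end{pro}

\begin{proof}
The $F$-torsor $\Pi\times\SL_n\to W(F,k')$ has rationally connected total space, so it satisfies descent by Theorem \ref{known}(iii). Its twists are the varieties $\Pi^s\times\SL_n$. By Lemma \ref{points}, they satisfy the Hasse principle and weak approximation. Hence $W(F,k')$ satisfies BM, and Proposition \ref{scholz} applies.
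\end{proof}

\begin{cor}\label{solvable}
Let $G$ be a finite solvable group acting faithfully on a smooth projective variety $Y_c$ over a number field $k_0$. Let $Y\subset Y_c$ be the locus where the action is free, and let $f:Y\to X=Y/G$ be the quotient map. Assume that every element of $G$ has a fixed point on $\bar Y_c$.
\begin{itemize}
\item[(i)] Let $k\supset k_0$ be a number field containing $\mu_{|G|^2}$, over which every element of $G$ has a rational fixed point. Then the closure of $\bigcup_\sigma f^\sigma(Y^\sigma(k_\Omega))$ is $X(k_\Omega)^{B_G}$. In particular, it is open in $X(k_\Omega)$.
\item[(ii)] If $Y_c$ satisfies (C), there is a finite extension $k_1/k_0$ such that $f$ satisfies descent over every number field containing $k_1$.
\end{itemize}
\end{cor}

\begin{proof}
The group $F$ of Proposition \ref{classes} is solvable, so Theorem \ref{precise} and Proposition \ref{scholz solvable} apply. The set $X(k_\Omega)^{B_G}$ is open because $B_G$ is a finite group of unramified classes.
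\end{proof}

If $G$ is a $p$-group, then so is $F$. In that case Theorem \ref{known}(ii) suffices and \cite{Dem26} is not needed.\\

Condition (C) holds whenever $\bar Y_c$ is simply connected and $H^2(Y_c,\mathcal O)=0$. This includes smooth complete intersections of dimension at least $3$ and of arbitrary degrees.

For another example, let $X_c$ be a smooth Fano variety of dimension at least $3$, and let $Y_c\to X_c$ be a double cover branched along a smooth divisor in $|-2K_{X_c}|$. Then $Y_c$ is a Calabi--Yau variety satisfying (C), and the covering involution has fixed points. By Corollary \ref{solvable}(ii), over every sufficiently large number field, $X_c$ satisfies BM as soon as all the quadratic twists of $Y_c$ do.

\end{document}
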